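\documentclass[reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\Sn}{\mathbb{S}^{n}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ps}{p^{\ast}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title[Sharp Sobolev inequality under constraints]{Sharp Sobolev inequality under moment constraints of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hang and Wang improved the Sobolev inequality on $\Sn$ under the vanishing of moments up to order $m$, with a loss of $\varepsilon$ in the leading coefficient. For every $m$ we remove this loss when $p\le\frac{2n}{n+2}$ or $p>\frac{n+2}{2}$, and for all $1<p<n$ when the lower order term is measured in an explicit subcritical norm. The results extend to any finite family of smooth constraints with mean zero, and in that class the exponents are optimal. When a tight design exists, in particular for $m=2,3$, we find the exact range of $p$ in which $\varepsilon=0$ is allowed.
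\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Let $n\ge2$, $1<p<n$, $\ps=\frac{np}{n-p}$ and $\theta=\frac{p}{\ps}=\frac{n-p}{n}$. We write $S=S_{n,p}$ for the best constant in the Sobolev inequality
\begin{equation}\label{sob}
\|v\|_{\ps}\le S\|\nabla v\|_{p},\qquad v\in L^{\ps}(\R^n),\ \nabla v\in L^p(\R^n).
\end{equation}
It was found by Aubin \cite{A1} and Talenti \cite{T}. The extremal functions are the multiples, translates and dilates of $(1+|x|^{\frac{p}{p-1}})^{1-\frac np}$.

On a closed manifold, Aubin \cite{A1} proved that $\|u\|_{\ps}^p\le(S^p+\varepsilon)\|\nabla u\|_p^p+c_\varepsilon\|u\|_p^p$. By the work of Hebey--Vaugon \cite{HV}, Aubin--Li \cite{AL} and Druet \cite{D2}, one may take $\varepsilon=0$ once the outer power $p$ is replaced by $\min\{p,2\}$.

On the standard sphere, the leading coefficient drops when moments of $|u|^{\ps}$ vanish. Let $\mu$ be the standard measure, and let $\mathring{\mathcal P}_m$ be the space of restrictions to $\Sn$ of polynomials of degree at most $m$ with mean zero. The constraint is
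\begin{equation}\label{mom}
\int_{\Sn}f|u|^{\ps}d\mu=0\quad\text{for all }f\in\mathring{\mathcal P}_m .
\end{equation}
Put
\begin{equation}\label{Theta}
\Theta=\Theta(m,\theta,n)=\inf\sum_i\nu_i^\theta,
\end{equation}
where the infimum runs over countably supported probability measures $\sum_i\nu_i\delta_{\xi_i}$ that annihilate $\mathring{\mathcal P}_m$. Extending the case $m=1$ of Aubin \cite{A2}, Hang and Wang \cite[Theorem 1.1]{HW} showed that \eqref{mom} implies, for every $\varepsilon>0$,
\begin{equation}\label{HW}
\|u\|_{\ps}^p\le\Big(\frac{S^p}{\Theta}+\varepsilon\Big)\|\nabla u\|_p^p+c_\varepsilon\|u\|_p^p .
\end{equation}
The number $S^p/\Theta$ cannot be lowered (see \cite{HW,P} and Section \ref{sec4}). Our aim is to reach it. For $0<\tau\le p$ we consider the inequality
\begin{equation}\label{power}
\|u\|_{\ps}^\tau\le\Big(\frac{S^p}{\Theta}\Big)^{\tau/p}\|\nabla u\|_p^\tau+B\|u\|_p^\tau
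\end{equation}
for $u\in W^{1,p}(\Sn)$ satisfying \eqref{mom}, with $B$ independent of $u$. It gets stronger as $\tau$ grows, and for $\tau=p$ it is \eqref{HW} with $\varepsilon=0$.

Several cases were settled recently. For $m=1$, Frank, Jin, Wang and Xiong \cite{FJWX} proved that $\tau=p$ is allowed if and only if $p\le2$ or $p>\frac{n+2}3$. Wei, Yan and Ye \cite{WYY} found the best $B$ when $m=1$, $p=2$ and $n\ge4$. Zhou and Zou \cite[Theorem 1.1]{ZZ1} obtained $\tau=p=2$ for $m\le3$. These results concern cases in which the minimizers of \eqref{Theta} are known. For general $m$, \cite[Corollary 1.8]{ZZ1} gives \eqref{power} with
\begin{equation}\label{ZZ}
\tau=\frac{2p(n-p)}{2(n-p)+p^2}\ \text{ if }p\le2,\qquad
\tau=\frac{2(n-p)}{n}\ \text{ if }p>\max\Big\{2,\frac{n+2}3\Big\}.
\end{equation}
Both powers are less than $p$. To our knowledge, \eqref{HW} with $\varepsilon=0$ was not known in any case with $m\ge4$. We define
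\[
\tau(n,p)=\begin{cases}
p, & p\le\frac{2n}{n+2}\ \text{ or }\ p\ge\frac{n+2}{2},\\[3pt]
\frac{2(n-p)}{n}, & \frac{2n}{n+2}<p\le\sqrt n,\\[3pt]
\frac{2p(n-p)}{np+2n-2p^2}, & \sqrt n<p<\frac{n+2}{2}.
\end{cases}
\]

\begin{theorem}\label{thm1.1}
Let $1<p<n$ and $m\in\mathbb N$. If $p\ne\frac{n+2}2$, then \eqref{power} holds with $\tau=\tau(n,p)$. If $p=\frac{n+2}{2}$, it holds with every $\tau<p$. In particular, if $p\le\frac{2n}{n+2}$ or $p>\frac{n+2}2$, then \eqref{HW} holds with $\varepsilon=0$ for every $m$.
\end{theorem}

The power $\tau=1$ is covered whenever $n\ge4$, which gives

\begin{corollary}\label{cor1.1}
Let $n\ge4$, $1<p<n$ and $m\in\mathbb N$. There is $B=B(m,n,p)$ such that every $u\in W^{1,p}(\Sn)$ satisfying \eqref{mom} obeys
\[
\|u\|_{\ps}\le \Theta^{-1/p}S\,\|\nabla u\|_p+B\|u\|_p .
\]
\end{corollary}

One can also keep the power $p$ for all $p$, by changing the norm in the last term.

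\begin{theorem}\label{thm1.2}
Let $1<p<n$, $m\in\mathbb N$ and $q=\max\{p,\frac{n}{n+2}\ps\}$. There is $B=B(m,n,p)$ such that every $u\in W^{1,p}(\Sn)$ satisfying \eqref{mom} obeys
\[
\|u\|_{\ps}^p\le\frac{S^p}{\Theta}\|\nabla u\|_p^p+B\|u\|_q^p .
\]
\end{theorem}

Since $q<\ps$, Theorem \ref{thm1.2} implies \eqref{HW} by interpolation. The power in Theorem \ref{thm1.1} is strictly larger than \eqref{ZZ}, except when $p=2$ and $n\ge4$, where the two agree. In that case Theorem \ref{thm1.2} refines both, because $\|u\|_q\le\|u\|_2^{\theta}\|u\|_{2^\ast}^{1-\theta}$.

More is true if $\Sn$ carries a tight $m$-design; the definition is recalled in Section \ref{sec3}. Such designs exist for $m\le3$ and all $n$, and for $(m,n)=(4,5)$, $(4,21)$, $(5,2)$, $(5,6)$, $(5,22)$, $(7,7)$, $(7,22)$, $(11,23)$ (see \cite{DGS}).

\begin{theorem}\label{thm1.3}
Let $1<p<n$ and assume that $\Sn$ carries a tight $m$-design. Then \eqref{power} holds with $\tau=\min\{p,2\}$. Moreover, \eqref{HW} holds with $\varepsilon=0$ if and only if $p\le2$ or $p>\frac{n+2}{3}$.
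\end{theorem}

Here the case $m=1$ is due to \cite{FJWX}, and the case $p=2$, $m\le3$ to \cite{ZZ1}. The ``only if'' part is also known, for every $m$ \cite{ZZ1,ZZ2}.

Theorems \ref{thm1.1} and \ref{thm1.2} use no information about the minimizers of \eqref{Theta}. We prove them for any finite family of $C^2$ constraints with mean zero on any closed manifold, and we show that their exponents are optimal in this class. We do not decide whether $\varepsilon=0$ is allowed in \eqref{HW} for $p=2$ and all $m$.

The idea of bounding local second moments by the Sobolev deficit, so as to absorb localization errors, is taken from \cite{FJWX}. There it is carried out with the stability theorem of Figalli and Zhang \cite{FZ}. For unknown minimizers the second moments enter with the power $\theta<1$, and atoms of arbitrarily small mass must be kept with their sharp constant. We meet the first difficulty with a decay estimate that is linear in the deficit for every $p$, and the second with a partition adapted to $u$. One step of the decay estimate adapts the capacitary extension of Brezis and Lieb \cite{BL}.

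Section \ref{sec2} reduces the inequalities to an error bound for the problem \eqref{Theta}. Section \ref{sec3} proves this bound and the three theorems. Section \ref{sec4} deals with optimality.

\section{Quantitative concentration}\label{sec2}

We use the following compactness theorem of Lions \cite[Theorem I.1]{L}.

\begin{theorem}\label{lions}
Suppose $\|v_k\|_{L^{\ps}(\R^n)}=1$ and $S\|\nabla v_k\|_p\to1$. Then, along a subsequence, there are $z_k\in\R^n$ and $\lambda_k>0$ such that the functions $\lambda_k^{n/\ps}v_k(z_k+\lambda_k\,\cdot)$ converge in $L^{\ps}$ and their gradients converge in $L^p$.
\end{theorem}

On $\R^n$ or on a manifold we write $E(v;A)=S^p\int_A|\nabla v|^p$, and $E(v)$ when $A$ is the whole space. We set
\[
\beta=\frac{n-p}{p-1}.
\]
Our first step is to show that an almost extremal function decays like an extremal one, down to the level of its deficit.

\begin{proposition}\label{decay}
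There are $\varepsilon_0\in(0,\frac12)$ and $C_0\ge2$, depending only on $n,p$, with the following property. Let $0\le v\in W^{1,p}(\R^n)$ satisfy $\|v\|_{\ps}=1$ and $E(v)\le1+\delta$, where $0<\delta\le\varepsilon_0$. Then for some $z\in\R^n$ and $\lambda>0$,
\begin{equation}\label{tail}
X(r):=E(v;\{|x-z|>r\})+\Big(\int_{|x-z|>r}v^{\ps}\Big)^{\theta}\le C_0\Big(\delta+\Big(\frac\lambda r\Big)^\beta\Big)
\end{equation}
for all $r>0$, and
\begin{equation}\label{level}
|\{v>\lambda^{-n/\ps}h\}|\ge C_0^{-1}\lambda^nh^{-n/\beta}\quad\text{for }C_0\delta\le h\le C_0^{-1}.
\end{equation}
\end{proposition}

\begin{proof}
For $h>0$ let $w_h=\min\{v,h\}$ and $J(h)=J_v(h)=\ps\int w_hv^{\ps-1}$. The function $J$ is continuous and nondecreasing, with $J(0+)=0$ and $J(\infty)=\ps$. Put $\sigma=\frac1\theta-1>0$, fix $\eta\in(0,1)$ with $\ps(2\eta)^\sigma\le\frac14$, and require $\varepsilon_0\le\eta/2$. Choose $\lambda$ with $J(\lambda^{-n/\ps})=\eta$. Replacing $v$ by $\lambda^{n/\ps}v(\lambda\,\cdot)$, we may assume $\lambda=1$.

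\emph{Step 1: the part below height $h$.} By \eqref{sob} and convexity,
\[
E(v-w_h)\ge\Big(\int(v-w_h)^{\ps}\Big)^\theta\ge\int(v-w_h)^{\ps}\ge1-J(h).
\]
Since $E(v)=E(w_h)+E(v-w_h)$, we get
\begin{equation}\label{Y}
\|w_h\|_{\ps}^p\le E(w_h)\le Y(h):=\delta+J(h).
\end{equation}
In particular $\int_{v\le h}v^{\ps}\le Y(h)^{1+\sigma}$. The inequality $2w_{h/2}\le w_h+v1_{\{v\le h\}}$ then shows that $Y_k=Y(2^{-k})$ satisfies
\[
2Y_{k+1}\le\delta+Y_k(1+\ps Y_k^\sigma).
\]
As $Y_k\le Y_0\le2\eta$, this gives $Y_{k+1}\le\frac\delta2+\frac58Y_k$, and so $Y_k\le2\delta+2(\frac58)^k$. For those $k\ge0$ with $2^{-k}\ge\delta$ we therefore have $Y_k\le4(\frac58)^k$ and
\[
2^{k+1}Y_{k+1}\le2^k\delta+\big(1+C(\tfrac58)^{k\sigma}\big)2^kY_k .
\]
The sum of $2^k\delta$ over these $k$ is at most $2$, and the product of the factors $1+C(\frac58)^{k\sigma}$ converges. Hence $2^kY_k\le C$ for these $k$. Since $Y$ is monotone and bounded, $Y(h)\le Ch$ for all $h\ge\delta$. Now \eqref{Y} and $h^p|\{v>h\}|^\theta\le\|w_h\|_{\ps}^p$ yield
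\begin{equation}\label{upper}
\|w_h\|_{\ps}^p\le Ch,\qquad|\{v>h\}|\le Ch^{-n/\beta}\qquad\text{for }h\ge\delta .
\end{equation}

\emph{Step 2: proof of \eqref{level}.} We have $\ps\int_{v\le1}v^{\ps}\le\ps(2\eta)^{1+\sigma}\le\eta/2$. Thus $J(1)=\eta$ gives $\ps\int_{v>1}v^{\ps-1}\ge\eta/2$. Let $\delta\le h\le1$, define $\rho>0$ by $|B_\rho|=|\{v>h\}|$, and put
\[
G=\big((v-h)_+\big)^{\#}+2h\min\{1,(\rho/|x|)^\beta\},
\]
where $\#$ denotes symmetric decreasing rearrangement. The gradients of the two summands live inside and outside $B_\rho$ respectively. By the P\'olya--Szeg\H{o} inequality,
\[
E(G)\le1+\delta+Ch^p|\{v>h\}|^\theta .
\]
On the other hand, if $h$ is below a small constant, then \eqref{upper} gives
\[
\int G^{\ps}\ge\int_{v>h}(v+h)^{\ps}\ge1-Ch^{1+\sigma}+\frac{\eta h}2\ge1+\frac{\eta h}4 .
\]
Applying \eqref{sob} to $G$ we find $ch\le\delta+Ch^p|\{v>h\}|^\theta$. For $h\ge2\delta/c$ this is \eqref{level}.

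\emph{Step 3: the center.} We claim that, given $\eta_1>0$, there are $\varepsilon_0$ and $r_0$ depending only on $n,p,\eta_1$ such that $X(r_0)\le\eta_1$ for some choice of $z$. Otherwise there are normalized $v_k\ge0$ with $E(v_k)\to1$, $J_{v_k}(1)=\eta$, and $X(k)>\eta_1$ for every center. Let $\tilde v_k\to U$ be the rescaled functions of Theorem \ref{lions}. We have $J_{\tilde v_k}(\lambda_k^{n/\ps})=\eta$, $J_{\tilde v_k}\to J_U$ pointwise, and $J_U(\infty)=\ps>\eta$. So $\lambda_k$ is bounded above and $k/\lambda_k\to\infty$. Strong convergence now gives $X(k)\to0$ for $v_k$ with center $z_k$, a contradiction.

\emph{Step 4: proof of \eqref{tail}.} Take $z=0$. Write $X(r)=e(r)+t(r)^\theta$ as in \eqref{tail}, and let $a(r)=r^{-p}\int_{r<|x|<4r}v^p$. Let $0\le\chi\le1$ be equal to $1$ on $B_r$ and to $0$ outside $B_{2r}$, with $|\nabla\chi|\le1/r$. For each $\kappa>0$,
\[
1-t(r)\le(1-t(r))^\theta\le E(\chi v)\le1+\delta-e(2r)+\kappa e(r)+C_\kappa a(r).
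\]
A cutoff equal to $0$ on $B_{2r}$ and to $1$ outside $B_{4r}$ gives $t(4r)^\theta\le C(e(2r)+a(r))$. Therefore
\[
X(4r)\le C\big(\delta+X(r)^{1+\sigma}+\kappa X(r)\big)+C_\kappa a(r).
\]
Split $v=w_h+(v-h)_+$ with $h=\delta+Lr^{-\beta}$. H\"older's inequality and \eqref{upper} give
\[
a(r)\le C\|w_h\|_{\ps}^p+Cr^{-p}|\{v>h\}|^{p/n}t(r)^\theta\le C(\delta+Lr^{-\beta})+CL^{-p/\beta}X(r).
\]
We choose $\kappa$ small, then $L$ large, and then $\eta_1$ small in Step 3. Since $X$ is nonincreasing, we obtain
\[
X(4r)\le\tfrac12\,4^{-\beta}X(r)+C(\delta+r^{-\beta})\qquad\text{for }r\ge r_0 .
\]
By induction \eqref{tail} holds for $r=4^kr_0$. It follows for all $r$ because $X$ is nonincreasing and $X\le3$.
\end{proof}

Next we eliminate the scale $\lambda$. For $p\le q<\ps$ put
\[
\alpha=\frac nq-\frac n{\ps},\qquad\omega(s)=\alpha-\frac s\beta\Big(\frac nq-\beta\Big)_+ .
\]
Note that $\frac nq-\beta=\alpha-\frac\beta p$, so that $\omega(\beta)=\min\{\alpha,\beta/p\}$. Let $\theta\le\gamma\le1$. A pair $(q,\tau)$ with $p\le q<\ps$ and $0<\tau\le p$ is called \emph{$\gamma$-admissible} if one of the following holds:
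\begin{itemize}
\item[(a)] $2\gamma>\beta$;
\item[(b)] $2\gamma<\beta$ and $\tau\omega(2\gamma)\le2\gamma$;
\item[(c)] $2\gamma=\beta$ and $\tau\omega(\beta)<\beta$;
\item[(d)] $2\gamma=\beta$ and $q=n/\beta\le p/\gamma$.
\end{itemize}

\begin{corollary}\label{weighted}
Let $(q,\tau)$ be $\gamma$-admissible. There is $\varepsilon_1\in(0,\varepsilon_0]$ with the following property. If $v$ is as in Proposition \ref{decay}, $\delta\le\varepsilon_1$, and $v=0$ outside $B_R(0)$ with $R\le1$, then $|z|\le CR$ and
\begin{gather}
\int|x-z|^2|\nabla v|^p+\Big(\int|x-z|^2v^{\ps}\Big)^\gamma\le CR^{2\gamma}\delta+C_R\|v\|_q^\tau,\label{second}\\
E(v;\{|x-z|>\rho\})\le C\delta+C_\rho\|v\|_q^\tau\qquad\text{for all }\rho>0.\label{outer}
\end{gather}
No constant depends on $v$ or $\delta$, and $\varepsilon_1$, $C$ do not depend on $R$ or $\rho$.
\end{corollary}

\begin{proof}
Take $\varepsilon_1\le C_0^{-4}$. By H\"older's inequality $\|v\|_q\le CR^\alpha$, so $\|v\|_q^p\le C\|v\|_q^\tau$. By \eqref{level},
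\begin{equation}\label{Lq}
\|v\|_q\ge c\lambda^\alpha h^{1-\frac{n}{\beta q}}\qquad\text{for }C_0\delta\le h\le C_0^{-1}.
\end{equation}
The choice $h=C_0^{-1}$ gives $\|v\|_q\ge c\lambda^\alpha$, and hence $\lambda\le CR$. For $r\ge\lambda$ let $h=C_0^{-1}(\lambda/r)^\beta$. Either $h<C_0\delta$ or \eqref{Lq} applies, and in both cases
\begin{equation}\label{cap}
(\lambda/r)^\beta\le C\delta+Cr^{-p\alpha}\|v\|_q^p .
\end{equation}
Together with \eqref{tail}, this proves \eqref{outer} for $\rho\ge\lambda$. For $\rho<\lambda$ it follows from $X\le3$ and $\rho^{-p\alpha}\|v\|_q^p\ge c$.

By \eqref{tail}, a ball $B_{C\lambda}(z)$ meets the support of $v$. Thus $|z|\le CR$, and $X$ vanishes beyond some $R'=CR\ge\lambda$. By Fubini's theorem, H\"older's inequality and $\theta\le\gamma\le1$, the left side of \eqref{second} is at most $C(\int_0^{R'}X(r)^{1/\gamma}r\,dr)^\gamma$. By \eqref{tail} this is at most $CR^{2\gamma}\delta+C\Lambda$, where
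\[
\Lambda=\Big(\int_0^{r_1}\min\{1,(\lambda/r)^{\beta/\gamma}\}\,r\,dr\Big)^\gamma,\qquad r_1=\min\{R',\lambda\delta^{-1/\beta}\}.
\]
It remains to bound $\Lambda$ by the right side of \eqref{second}.

In case (a), $\Lambda\le CR^{2\gamma}(\lambda/R')^\beta$, and we use \eqref{cap} with $r=R'$.

In cases (b) and (c), $\Lambda\le C\lambda^s$ for some $s\in(0,\beta)$ with $\tau\omega(s)\le s$. Indeed, we take $s=2\gamma$ in (b), and $s$ close to $\beta$ in (c). If $\lambda^s\le R^{2\gamma}\delta$ we are done. Otherwise apply \eqref{Lq}, with $h=C_0^{-1}$ if $n/q\le\beta$ and with $h=C_0\delta\le C_R\lambda^s$ if $n/q>\beta$. This gives $\|v\|_q\ge c_R\lambda^{\omega(s)}$. Since $\lambda\le C$, we conclude that $\lambda^s\le C_R\|v\|_q^\tau$.

In case (d), $\Lambda\le C\lambda^\beta|\log\delta|^\gamma$. Integrating \eqref{level} against $h^{q-1}dh$ gives $\|v\|_q^q\ge c\lambda^{q\alpha}|\log\delta|$. As $p\alpha=\beta$ and $p/q\ge\gamma$, we get $\Lambda\le C\|v\|_q^p$.
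\end{proof}

We now pass to a smooth closed Riemannian manifold $(M^n,g)$ with measure $\mu$. Let $\mathcal V\subset C^2(M)$ be a finite dimensional space of functions with mean zero, and let $F=(f_1,\dots,f_l)$ be a basis of it. Define $\Theta=\Theta(\mathcal V)$ by \eqref{Theta}, with $\mathcal V$ in place of $\mathring{\mathcal P}_m$. We say that $\mathcal V$ has an \emph{error bound of order $\gamma$} if there is $K\ge1$ such that
\begin{equation}\label{EB}
\Theta\le\sum_i\nu_i^\theta+K\Big(1-\sum_i\nu_i+\Big|\sum_i\nu_iF(\xi_i)\Big|\Big)^\gamma
\end{equation}
for all finite families of points $\xi_i\in M$, not necessarily distinct, and weights $\nu_i\ge0$ with $\sum_i\nu_i\le1$. The theorems of Section \ref{sec1} will follow from

\begin{theorem}\label{general}
Let $\theta\le\gamma\le1$. Assume that $\mathcal V$ has an error bound of order $\gamma$ and that $(q,\tau)$ is $\gamma$-admissible. Then there is $C$ such that every $u\in W^{1,p}(M)$ with $\|u\|_{\ps}=1$ satisfies
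\begin{equation}\label{master}
\Theta\le S^p\|\nabla u\|_p^p+C\|u\|_q^\tau+C\Big|\int_MF|u|^{\ps}d\mu\Big|^\gamma .
\end{equation}
Consequently, there is $B$ such that every $u\in W^{1,p}(M)$ with $\int_MF|u|^{\ps}d\mu=0$ satisfies
\begin{equation}\label{qtau}
\|u\|_{\ps}^\tau\le\Big(\frac{S^p}\Theta\Big)^{\tau/p}\|\nabla u\|_p^\tau+B\|u\|_q^\tau .
\end{equation}
\end{theorem}

We first treat functions with small support. Such a function can be replaced by one atom, with a fixed fraction of its energy outside a tiny ball left over.

\begin{lemma}\label{local}
Let $(q,\tau)$ be $\gamma$-admissible and $K\ge1$. There are $R,c_0>0$ such that for each $\rho>0$ the following holds with some constant $C_\rho$. If $0\le v\in W^{1,p}(M)$ vanishes outside a ball of radius $R$ and $\nu=\int_Mv^{\ps}d\mu\le1$, then for some $\xi,\zeta\in M$,
\[
\nu^\theta+K\Big|\int_MFv^{\ps}d\mu-\nu F(\xi)\Big|^\gamma+c_0E(v;M\setminus B_\rho(\zeta))\le E(v)+C_\rho\|v\|_q^\tau .
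\]
\end{lemma}

\begin{proof}
The case $\nu=0$ is trivial. Since $\nu^\gamma\le\nu^\theta$ and $\nu^{\theta-\tau/\ps}\le1$, we may assume $\nu=1$. We take $R$ small compared with the injectivity radius. Below, $C$ does not depend on $R$, $K$ or $\rho$.

Let $\xi$ minimize $\int_M\dist(\xi,\cdot)^2v^{\ps}d\mu$, and call the minimum $V$. Then $V\le R^2$, so $v$ vanishes outside $B_{3R}(\xi)$. In normal coordinates $x$ at $\xi$, minimality gives $\int x\,v^{\ps}d\mu=0$. By Taylor's formula,
\[
\Delta:=\Big|\int_MFv^{\ps}d\mu-F(\xi)\Big|\le CV\le CR^2 .
\]
If $E(v)\ge1+\varepsilon_1/2$, then $E(v)-1\ge\frac{\varepsilon_1}4+\frac{\varepsilon_1}{4+2\varepsilon_1}E(v)$. The lemma then holds with any $\zeta$, provided $R$ and $c_0$ are small.

Assume $E(v)<1+\varepsilon_1/2$. Let $\bar v=v/\|v\|_{L^{\ps}(dx)}$, regarded as a function on $\R^n$, and let $1+\delta$ be its Euclidean energy. No extremal function has compact support, so $\delta>0$. From $g_{ij}=\delta_{ij}+O(|x|^2)$ we get
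\[
\delta\le E(v)-1+CW,\qquad W:=V+\int|x|^2|\nabla\bar v|^pdx\le CR^2 .
\]
Thus $\delta\le\varepsilon_1$ for small $R$, and Corollary \ref{weighted} applies to $\bar v$ with radius $3R$. Observe that
\[
V+|z|^2=\int|x-z|^2v^{\ps}d\mu\le C\int|x-z|^2\bar v^{\ps}dx\le CR^2 .
\]
Using $|x|^2\le2|x-z|^2+2|z|^2$ and \eqref{second}, we find $W+V^\gamma\le CR^{2\gamma}\delta+C_R\|v\|_q^\tau$. Hence, once $R$ is fixed small enough in terms of $K$,
\[
E(v)-1-K\Delta^\gamma\ge\delta-CK(W+V^\gamma)\ge\frac\delta2-C_{R,K}\|v\|_q^\tau .
\]
Let $\zeta=\exp_\xi z$. The map $\exp_\xi$ is $2$-Lipschitz on $B_{CR}(0)$, so \eqref{outer} gives $E(v;M\setminus B_\rho(\zeta))\le C\delta+C_\rho\|v\|_q^\tau$. It suffices to take $c_0\le\frac1{2C}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
We may assume $u\ge0$ and $\|u\|_{\ps}=1$. Take $K$ from \eqref{EB} and $R,c_0$ from Lemma \ref{local}. Cover $M$ by balls $B_{R/2}(x_i)$, $1\le i\le N$. Let $0<\rho\le R/(32N^2)$; it will be fixed at the end, independently of $u$. Choose $y_1,\dots,y_N\in M$ to minimize
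\[
D=E\Big(u;M\setminus\bigcup_{j=1}^NB_\rho(y_j)\Big).
\]
This is possible by continuity and compactness.

For $r\in[R/2,R]$ let $d_r=\min_i|\dist(\cdot,x_i)-r|$ and $T_r=\{d_r<3\rho\}$. A given point lies in $T_r$ only for a set of $r$ of length at most $6N\rho$. If $T_r$ meets some $B_\rho(y_j)$, then $d_r(y_j)<4\rho$. This happens only for a set of $r$ of length at most $8N^2\rho\le R/4$. Averaging over the remaining $r$, we find one for which
\begin{equation}\label{thin}
E(u;T_r)\le24N\rho R^{-1}D .
\end{equation}

The sets $A_i=B_r(x_i)\setminus\bigcup_{j<i}B_r(x_j)$ partition $M$, and their boundaries lie in $\{d_r=0\}$. Put
\[
\chi=\min\{1,(d_r/\rho-1)_+\},\qquad v_i=\chi u1_{A_i}\in W^{1,p}(M),\qquad\nu_i=\int_Mv_i^{\ps}d\mu,
\]
and $t=1-\sum_i\nu_i\in[0,1]$. Then
\begin{equation}\label{cost}
\sum_iE(v_i)\le E(u)+2^pE(u;T_r)+C_\rho\|u\|_p^p,\qquad t^\theta\le CE(u;T_r)+C_\rho\|u\|_p^p .
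\end{equation}
The second bound is the Sobolev embedding on $M$, applied to $\min\{1,(3-d_r/\rho)_+\}u$. Its constant $C$ does not depend on $\rho$.

Let $\xi_i,\zeta_i$ be the points given by Lemma \ref{local} for $v_i$. Since $v_i=u$ on $A_i\setminus T_r$, the minimality of $D$ implies
\begin{equation}\label{gain}
\sum_iE(v_i;M\setminus B_\rho(\zeta_i))\ge E\Big(u;M\setminus\bigcup_iB_\rho(\zeta_i)\Big)-E(u;T_r)\ge D-E(u;T_r).
\end{equation}
Write $\Delta_i=|\int_MFv_i^{\ps}d\mu-\nu_iF(\xi_i)|$ and $b=|\int_MFu^{\ps}d\mu|$. Then $|\sum_i\nu_iF(\xi_i)|\le\sum_i\Delta_i+t\max|F|+b$. As $t^\gamma\le t^\theta$, \eqref{EB} gives
\[
\Theta\le\sum_i(\nu_i^\theta+K\Delta_i^\gamma)+Ct^\theta+Kb^\gamma .
\]
We insert Lemma \ref{local}, \eqref{cost} and \eqref{gain}, and use $\|u\|_p^p\le C\|u\|_q^\tau$. The result is
\[
\Theta\le E(u)+C_1E(u;T_r)-c_0D+C_\rho\|u\|_q^\tau+Kb^\gamma,
\]
where $C_1$ does not depend on $\rho$ or $u$. Fix $\rho$ so that also $24C_1N\rho\le c_0R$. Then \eqref{thin} yields \eqref{master}.

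Finally let $b=0$. If $E(u)\ge\Theta$, then \eqref{qtau} is clear. Otherwise $E(u)/\Theta\le(E(u)/\Theta)^{\tau/p}$, and \eqref{qtau} follows from \eqref{master}.
\end{proof}

\section{Error bounds for the extremal problem}\label{sec3}

In this section we verify \eqref{EB} and deduce the theorems of Section \ref{sec1}. The first bound is elementary. Approximate moment conditions are also analyzed in \cite[Section 5]{ZZ1}, and we claim no novelty for this step.

\begin{proposition}\label{holder}
Every $\mathcal V$ has an error bound of order $\theta$.
\end{proposition}

\begin{proof}
Each nonzero element of $\mathcal V$ changes sign, so $0$ is an interior point of the convex hull of $F(M)$. Choose $A\ge1$ so that this hull contains the closed ball of radius $1/A$ about $0$. Let $y=\sum_i\nu_iF(\xi_i)$ and $t=1-\sum_i\nu_i+A|y|$. Since $|y|\le t/A$, Carath\'eodory's theorem provides $\eta_0,\dots,\eta_l\in M$ and $t_j\ge0$ with
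\[
\sum_jt_j=t,\qquad\sum_jt_jF(\eta_j)=-y .
\]
The measure $\sum_i\nu_i\delta_{\xi_i}+\sum_jt_j\delta_{\eta_j}$ annihilates $\mathcal V$ and has mass at least $1$. Normalizing it and merging equal points do not increase the sum of the $\theta$th powers of the weights. Hence $\Theta\le\sum_i\nu_i^\theta+(l+1)t^\theta$, which gives \eqref{EB}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm1.1} and \ref{thm1.2}]
By Theorem \ref{general} and Proposition \ref{holder}, we only need to check $\theta$-admissibility. The numbers $2\theta-\beta$ and $p-\frac{n+2}2$ have the same sign. So (a) applies when $p>\frac{n+2}2$.

Let $p<\frac{n+2}2$. For $q=p$ we have $\alpha=1$ and $\omega(2\theta)=1-\frac{2(p^2-n)_+}{np}$. Hence $\min\{p,2\theta/\omega(2\theta)\}=\tau(n,p)$, and (b) holds for Theorem \ref{thm1.1}. For $q$ as in Theorem \ref{thm1.2} we have $\alpha\le2/\ps$, so $p\,\omega(2\theta)\le2\theta$, which is again (b).

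Let $p=\frac{n+2}2$. Every $\tau<p$ satisfies (c). Also $\frac{n}{n+2}\ps=n/\beta<p/\theta$, so (d) gives Theorem \ref{thm1.2}.
\end{proof}

Put $N_{2k}=\binom{n+k}{n}+\binom{n+k-1}{n}$ and $N_{2k+1}=2\binom{n+k}{n}$. A \emph{tight $m$-design} is a set of $N_m$ points of $\Sn$ whose counting measure annihilates $\mathring{\mathcal P}_m$. The next proof perturbs Putterman's bound on the weights \cite[Theorem 4.1]{P}, which goes back to \cite{DGS}. For $m\le3$ the same polynomials are used in \cite{ZZ1}.

\begin{proposition}\label{lipschitz}
If $\Sn$ carries a tight $m$-design, then $\mathring{\mathcal P}_m$ has an error bound of order $1$.
\end{proposition}

\begin{proof}
The design shows that $\Theta\le N_m^{1-\theta}$. Consider the restrictions to $\Sn$ of all polynomials of degree at most $k$ if $m=2k$, and of the homogeneous polynomials of degree $k$ if $m=2k+1$. This space has dimension $d=N_m$ or $d=N_m/2$, respectively. Let $Z$ be its reproducing kernel for the normalized measure. By rotation invariance $Z(\xi,\xi)=d$, and so $Z(\xi,\cdot)^2$ has mean $d$. Put
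\[
h_\xi(x)=\frac{Z(\xi,x)^2}{d^2}\quad(m\text{ even}),\qquad h_\xi(x)=\frac{1+\xi\cdot x}2\,\frac{Z(\xi,x)^2}{d^2}\quad(m\text{ odd}).
\]
Then $h_\xi\ge0$, $h_\xi(\xi)=1$, and $h_\xi$ has mean $1/N_m$; for odd $m$ we use that $Z(\xi,\cdot)^2$ is even. Thus $h_\xi-1/N_m$ stays in a bounded subset of $\mathring{\mathcal P}_m$.

Let $\epsilon$ denote the expression in the large parentheses in \eqref{EB}. For each $j$ we have $\nu_j\le\sum_i\nu_ih_{\xi_j}(\xi_i)\le N_m^{-1}+C\epsilon$. Since $\sum_j\nu_j\ge1-\epsilon$,
\[
\sum_j\nu_j^\theta\ge(N_m^{-1}+C\epsilon)^{\theta-1}(1-\epsilon)\ge N_m^{1-\theta}-C'\epsilon\ge\Theta-C'\epsilon .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1.3}]
We apply Theorem \ref{general} with $\gamma=1$ and $q=p$, so that $\omega\le\alpha=1$. If $p>\frac{n+2}3$, then $\beta<2$ and (a) allows every $\tau\le p$. Otherwise let $\tau=\min\{p,2\}$. If $\beta>2$, then (b) holds. If $\beta=2$ and $p\ne2$, then $\tau\omega(\beta)=\min\{p,2\}\min\{1,2/p\}<2$, which is (c). If $\beta=p=2$, then $n=4$ and (d) holds.

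It remains to exclude $\varepsilon=0$ for $2<p\le\frac{n+2}3$. In this range the unconstrained inequality $\|u\|_{\ps}^p\le S^p\|\nabla u\|_p^p+B\|u\|_p^p$ fails on $\Sn$ for every $B$ (see \cite[Theorem 1.1]{ZZ2}, which builds on \cite{D1,FJWX}). By \cite[Theorem 1.2]{ZZ1}, this failure implies that of \eqref{HW} with $\varepsilon=0$, for every $m$.
\end{proof}

\section{Further discussions}\label{sec4}

We now show that our exponents are the best ones valid for all constraints.

\begin{proposition}\label{example}
Let $1<p<n$. There is a finite dimensional space $\mathcal V\subset C^\infty(\Sn)$ of functions with mean zero such that, for $p\le q<\ps$ and $0<\tau\le p$, inequality \eqref{qtau} holds with some $B$ if and only if $(q,\tau)$ is $\theta$-admissible.
\end{proposition}

We begin with the test functions. Let $U(t)=c(1+t^{\frac p{p-1}})^{1-\frac np}$, normalized so that $U(|x|)$ has norm $1$ in $L^{\ps}(\R^n)$. Then $U(t)\asymp(1+t)^{-\beta}$. Let $r$ and $\lambda/r$ be small, and put
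\[
\phi(t)=\lambda^{-n/\ps}\big(U(t/\lambda)-U(r/\lambda)\big)_+ .
\]
For $\xi\in\Sn$ let $W_\xi$ be the positive multiple of $\phi(\dist(\cdot,\xi))$ with $\|W_\xi\|_{\ps}=1$. Define $\varrho\in(0,r]$ by $\varrho^2=\int\dist(\cdot,\xi)^2W_\xi^{\ps}d\mu$.

Since $U^{\ps-1}$ is integrable on $\R^n$, convexity gives $1-C(\lambda/r)^\beta\le\int_{\R^n}\phi^{\ps}\le1$. Also $t(1-t^2)\le\sin t\le t$. Therefore
\begin{equation}\label{EW}
E(W_\xi)\le1+C(\lambda/r)^\beta+C\varrho^2 .
\end{equation}
Direct integration, with $\beta\ps=n+\beta/\theta$, gives
\begin{gather}
\varrho^2\asymp\lambda^2\ \text{ if }2\theta<\beta,\qquad\varrho^2\asymp\lambda^2\log(r/\lambda)\ \text{ if }2\theta=\beta,\label{var}\\
\|W_\xi\|_q\le C\lambda^\alpha(r/\lambda)^{(n/q-\beta)_+}.\label{Wq}
\end{gather}
If $q=n/\beta$, the right side of \eqref{Wq} must be multiplied by $\log(r/\lambda)$.

These functions also confirm that $S^p/\Theta$ cannot be lowered in Section \ref{sec1}. Applying the construction in the proof of Proposition \ref{holder} to finitely many atoms of a given measure, we see that finitely supported measures suffice in \eqref{Theta}. For such a measure and small $r$, the function $u=\sum_i\nu_i^{1/\ps}W_{\xi_i}$ satisfies \eqref{mom} by the Funk--Hecke formula. If $r=\sqrt\lambda\to0$, then $\|u\|_{\ps}=1$, $\|u\|_q\to0$ and $E(u)\le\sum_i\nu_i^\theta+o(1)$.

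\begin{proof}[Proof of Proposition \ref{example}]
The ``if'' part holds for every $\mathcal V$, by Theorem \ref{general} and Proposition \ref{holder}. For the converse we may assume $2\theta\le\beta$.

\emph{The constraints.} Let $e=(0,\dots,0,1)$. Choose a smooth map $P:\Sn\to\Sn$ that commutes with the rotations fixing $e$, equals $e$ on $\{x_{n+1}\ge-\frac12\}$, and equals $-e$ near $-e$. Its mean is $b_0e$ with $0<b_0<1$. Let $\psi=x_1\chi(x_{n+1})$, where $0\le\chi\le1$ is smooth, $\chi=0$ on $[-1,0]$ and $\chi=1$ on $[\frac14,1]$. Let
\[
\varphi=c\exp\big(-1/(x_{n+1}-\tfrac12)\big)\ \text{ if }x_{n+1}>\tfrac12,\qquad\varphi=0\ \text{ otherwise},
\]
with $c>0$ chosen so that $\int\varphi^2d\mu=\int\psi^2d\mu$. All positive powers of $\varphi$ are smooth. For small $\kappa>0$ put $b=b_0-\kappa|\Sn|^{-1}\int\varphi^{2\theta}d\mu>0$. Let $\mathcal V$ be spanned by
\[
\psi,\qquad\varphi^2-\psi^2,\qquad\text{and the components of }P-(b+\kappa\varphi^{2\theta})e .
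\]
These functions are smooth and have mean zero.

\emph{A lower bound for $\Theta$.} Let $a_0=\frac{1+b}2$ and $H(a)=a^\theta+(1-a)^\theta$. The function $H$ is concave, and $H'<0$ on $(\frac12,1)$. We claim that $\Theta\ge H(a_0)$ if $\kappa$ is small.

Let $\nu=\sum_i\nu_i\delta_{\xi_i}$ be a probability measure annihilating $\mathcal V$, with $\nu_1\ge\nu_2\ge\cdots$. Put $t=\sum_{i\ge3}\nu_i$ and $I=\int\varphi^{2\theta}d\nu$. Then $\int P\,d\nu=(b+\kappa I)e$, and $b+\kappa I\le\frac{1+b_0}2$ for small $\kappa$. Since $|P|=1$, we have $2\nu_1-1\le b+\kappa I$, that is,
\[
\nu_1\le a_0+\frac{\kappa I}2\le\frac{3+b_0}4 .
\]
If $\psi(\xi_1)$ and $\psi(\xi_2)$ are both nonzero, then $P(\xi_1)=P(\xi_2)=e$. Hence $1-2t\le b+\kappa I$ and $t\ge\frac{1-b_0}4$. Otherwise $\int\psi\,d\nu=0$ and $|\psi|\le1$ give $\int|\psi|\,d\nu\le2t$. In both cases $\int\psi^2d\nu\le Ct$. By Jensen's inequality,
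\[
I\le\Big(\int\varphi^2d\nu\Big)^\theta=\Big(\int\psi^2d\nu\Big)^\theta\le Ct^\theta,
\]
with $C$ independent of $\kappa$. Next, for some $c_\theta>0$,
\[
\sum_{i\ge2}\nu_i^\theta\ge(\nu_2+t)^\theta+c_\theta t^\theta .
\]
For $t\le\nu_2$ this follows from $(\nu_2+t)^\theta\le\nu_2^\theta+\theta t^\theta$. For $t>\nu_2$ each weight in the sum is at most $(\nu_2+t)/2$, so the sum is at least $2^{1-\theta}(\nu_2+t)^\theta$. Thus, if $\nu_1>\frac12$,
\[
\sum_i\nu_i^\theta\ge H(a_0+\kappa I/2)+c_\theta t^\theta\ge H(a_0)+(c_\theta-C\kappa)t^\theta .
\]
If $\nu_1\le\frac12$, then $\sum_i\nu_i^\theta\ge2^{1-\theta}\ge H(a_0)$. This proves the claim, and we fix such a $\kappa$.

\emph{Functions with energy below $\Theta$.} Let $r\to0$ and $\lambda/r\to0$. Let $\xi$ run over the arc from $\xi^0=(0,\dots,0,\frac{\sqrt3}2,\frac12)$ to $e$. By symmetry,
\[
\int\psi W_\xi^{\ps}d\mu=0,\qquad\int\psi^2W_\xi^{\ps}d\mu=\frac1n\int\sin^2(\dist(\cdot,\xi))\,W_\xi^{\ps}d\mu\asymp\varrho^2 .
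\]
The integral $\int\varphi^2W_\xi^{\ps}d\mu$ is $o(\varrho^2)$ at $\xi=\xi^0$, because $\varphi$ and $\nabla\varphi$ vanish there. At $\xi=e$ it tends to $\varphi(e)^2>0$. So we can choose $\xi$ on the arc with $\int(\varphi^2-\psi^2)W_\xi^{\ps}d\mu=0$.

As $\varphi>0$ on the arc except at $\xi^0$, we have $\xi\to\xi^0$. Hence $|\nabla\varphi|=o(1)$ on $B_r(\xi)$, and
\[
\int|\varphi-\varphi(\xi)|^2W_\xi^{\ps}d\mu=o(\varrho^2).
\]
It follows that $\varphi(\xi)\asymp\varrho$. The inequalities of Chebyshev and Jensen then give $I_\xi:=\int\varphi^{2\theta}W_\xi^{\ps}d\mu\asymp\varrho^{2\theta}$. Put
\[
a=\frac{1+b}{2-\kappa I_\xi},\qquad u=a^{1/\ps}W_\xi+(1-a)^{1/\ps}W_{-e}.
\]
Then $\|u\|_{\ps}=1$. Since $2a-1=b+\kappa aI_\xi$, the measure $u^{\ps}d\mu$ annihilates $\mathcal V$. Also $a-a_0\asymp\varrho^{2\theta}$, so \eqref{EW} and $\theta<1$ give
\[
E(u)=H(a)E(W_\xi)\le\Theta-c\varrho^{2\theta}+C(\lambda/r)^\beta .
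\]
If \eqref{qtau} holds, then $\Theta-E(u)\le C\|u\|_q^\tau$ by the concavity of $x\mapsto x^{\tau/p}$. Therefore
\begin{equation}\label{necessary}
\varrho^{2\theta}\le C(\lambda/r)^\beta+C\|W_\xi\|_q^\tau .
\end{equation}

If $2\theta<\beta$, take $r=\lambda^{1-2\theta/\beta}|\log\lambda|$. By \eqref{var}, \eqref{Wq} and \eqref{necessary}, $\lambda^{2\theta}\le C\lambda^{\tau\omega(2\theta)}|\log\lambda|^C$ as $\lambda\to0$. This forces (b).

If $2\theta=\beta$, the only pairs that are not admissible have $\tau=p$ and $q<n/\beta$. For these take $r=1/\log|\log\lambda|$. Then \eqref{necessary} gives $|\log\lambda|^\theta\le C(\log|\log\lambda|)^\beta+C$, which is false for small $\lambda$.
\end{proof}

For $\mathring{\mathcal P}_m$ without a tight design, the validity of \eqref{HW} with $\varepsilon=0$ remains open in the two ranges $\frac{2n}{n+2}<p\le2$ and $\max\{2,\frac{n+2}3\}<p\le\frac{n+2}2$. By Proposition \ref{example}, a proof in these ranges must use some special property of the polynomial constraints. By Theorem \ref{general}, an error bound of order $1$ would be enough.

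\end{document}
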